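# The cost of error detection: a sharp converse for decoding with erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decoder that may erase has a total error probability $\epsilon$ and an undetected error probability $\delta$. Hashing achieves undetected error $\delta$ at a cost of $\log(1/\delta)$ nats. We prove that no code does essentially better. For the Gaussian channel, and for a class of discrete memoryless channels that contains every channel with positive entries and positive capacity, the largest code size satisfies

$$\log M^*=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+\tfrac12\log n-\log\tfrac1\delta+O\Big(1+\tfrac1n\log^2\tfrac1\delta\Big),$$

uniformly down to exponentially small $\delta$. In particular, the slope $-1$ at capacity of Forney's 1968 decision-feedback exponent is optimal among all codes. We also disprove the 1995 conjecture of Csiszár and Narayan on which channels can reach capacity with no undetected errors.

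## 1. The problem and previous results

Logarithms are natural. A code of length $n$ consists of codewords $\mathbf x_1,\dots,\mathbf x_M$ and disjoint decoding regions $D_1,\dots,D_M$. Outputs outside these regions are erased. With $W_m$ the output law of $\mathbf x_m$, the total and undetected error probabilities are

$$P_{\rm t}=1-\frac1M\sum_m W_m(D_m),\qquad P_{\rm u}=\frac1M\sum_m\sum_{m'\ne m}W_m(D_{m'}).$$

Let $M^*(n,\epsilon,\delta)$ be the largest $M$ with $P_{\rm t}\le\epsilon$ and $P_{\rm u}\le\delta$. Throughout, $t=\log(1/\delta)$.

The *decision-feedback exponent* $E(R)$ is the supremum of $\liminf-\frac1n\log P_{\rm u}$ over code sequences of rate at least $R$ with $P_{\rm t}\to0$. The *zero-undetected-error capacity* $C_{0\rm u}$ is the supremum of rates achievable with $P_{\rm u}=0$ and $P_{\rm t}\to0$.

For a discrete memoryless channel (DMC) $W:\mathcal X\to\mathcal Y$, we assume every output is reachable. Let $C$ be the capacity, $\Pi$ the set of capacity-achieving input laws, and $Q^*>0$ their common output law. Put

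$$V(P)=\sum_xP(x)\operatorname{Var}_{W(\cdot|x)}\log\frac{W(Y|x)}{PW(Y)}.$$

Let $V_\epsilon$ be $V_{\min}=\min_\Pi V$ if $\epsilon<\frac12$, and $\max_\Pi V$ otherwise.

The Gaussian channel has unit noise variance and the constraint $|\mathbf x_m|^2\le n\Gamma$. There $C=\frac12\log(1+\Gamma)$ and $V_\epsilon=V_{\min}=\frac{\Gamma(\Gamma+2)}{2(1+\Gamma)^2}$.

**Ordinary coding.** With $\Phi$ the standard normal distribution function, write

$$\Psi_n(\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+\tfrac12\log n .$$

Then

$$\log M^*(n,\epsilon,1)=\Psi_n(\epsilon)+O(1).\tag{1}$$

This holds for the Gaussian channel [11, 14]. It also holds for DMCs with positive reverse dispersion, meaning that $\operatorname{Var}(\log W(Y|X)\mid Y)$ is not almost surely zero for any $P\in\Pi$ [12, Cor. 54], [13].

**Achievability with erasures.** Forney [2] proved a lower bound on $E(R)$ with slope $-1$ at capacity. For the binary symmetric channel (BSC) it is $E_{\rm sp}(R)+C-R$, where $E_{\rm sp}$ is the sphere-packing exponent. Refinements include [4, 5], and one-shot bounds are in [6, 7].

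Tan and Moulin [1] showed that a fixed $\delta>0$ does not affect the $\sqrt n$ term. For $t=b\sqrt n$, Hayashi and Tan [3] achieved $nC+\sqrt{nV_\epsilon}\Phi^{-1}(\epsilon)-t+o(\sqrt n)$. They also proved a moderate-deviations analogue.

**Converses.** The tightness results in [3, 5] concern averages over a random ensemble, so they do not exclude better codes. The converse in [1] does not involve $\delta$. The best general converse near capacity that I know of is Burnashev's [8] (see also [9]):

$$E(R)\le \frac{C_1}{C}(C-R),\qquad C_1=\max_{x,x'}D\big(W(\cdot|x)\,\|\,W(\cdot|x')\big).$$

For the BSC with crossover probability $0.11$, it leaves the magnitude of the slope anywhere between $1$ and $4.7$. It is vacuous if $W$ has a zero entry. It is tight when feedback is available [8, 10], so any improvement must use the absence of feedback.

## 2. New results

Call two output letters *equivalent* if they can be produced by the same set of inputs. Let $\bar W$ be the channel that reports only the class $[Y]$ of the output, and let $\bar C$ be its capacity. If all entries of $W$ are positive, there is one class and $\bar C=0$.

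**Theorem 1.** Consider the Gaussian channel or a DMC with $\bar C<C$. For each $\epsilon\in(0,1)$ there are $c,K>0$ such that, for all large $n$ and all $0\le t\le cn$,

$$\big|\log M^*(n,\epsilon,e^{-t})-\Psi_n(\epsilon)+t\big|\le K\Big(1+\frac{t^2}{n}\Big).$$

So when $t=O(\sqrt n)$, an optimal ordinary code with an outer hash is within a bounded number of bits of the best erasure code. For $t=b\sqrt n$ this gives the converse to [3] for all codes, with remainder $O(1)$ in place of $o(\sqrt n)$.

**Corollary 2.** For the same channels:

(a) As $R\uparrow C$, $\quad C-R\le E(R)\le C-R+O\big((C-R)^2\big)$.

(b) If $u\to\infty$, $u=o(n)$ and $0\le t=o(n)$, then
$$\log M^*(n,e^{-u},e^{-t})=nC-(1+o(1))\big(\sqrt{2nV_{\min}u}+t\big).$$

On the BSC, $E_{\rm sp}(R)$ is of order $(C-R)^2$. Forney's bound therefore shows that the quadratic remainders in Theorem 1 and in (a) cannot be removed.

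Some hypothesis on the channel is necessary, since $E(R)=\infty$ for all $R<C$ when $C_{0\rm u}=C$. For binary inputs, $C_{0\rm u}=\bar C$ [16, Sec. II], so our hypothesis is also necessary there. For arbitrary DMCs we determine the order of $E(R)$.

**Proposition 3.** Let $w_{\min}$ be the least positive entry of a DMC. If $C_{0\rm u}<R<C$, then
$$C-R\le E(R)\le\frac{\log(1/w_{\min})}{C-C_{0\rm u}}\,(C-R).$$

It remains to ask when $C_{0\rm u}=C$. Csiszár and Narayan [15] proved that this holds if

$$W(y|x)=A(x)B(y)\quad\text{whenever }W(y|x)>0.\tag{2}$$

They conjectured that (2), on some capacity-achieving subset of the inputs, is also necessary (see [16, Sec. II]).

**Theorem 4.** The conjecture is false. The channel
$$W=\begin{pmatrix}1/2&1/2&0\\0&1/4&3/4\\1/3&0&2/3\end{pmatrix}$$
has $C_{0\rm u}=C$, its unique capacity-achieving input law has full support, and (2) fails. The same holds for all nearby channels with the same zero pattern.

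**Idea of the converse.** Let $A$ be the set of accepted outputs, and let $q$ be its measure under a reference output law. Run a positive semidefinite random walk on the outputs. Started at a random point of $A$, it is in $A$ at any later time with probability at least $q$. It leaves its original decoding region quickly, so these returns must be to other regions. Likelihood ratios are nearly martingales along the walk, and this converts such returns into undetected errors. The result is $P_{\rm u}\gtrsim q$.

The use of positivity is in the spirit of the Johnson and Delsarte bounds. Markov semigroups were used for different converses in [20].

## 3. A one-shot inequality

Fix a code with $P_{\rm u}\le\delta$ and a subset $\mathcal M$ of its messages. Let $\mathsf Q$ be a probability measure on outputs such that $L_m=dW_m/d\mathsf Q$ exists for $m\in\mathcal M$. Define the *slabs*
$$H_m(\theta)=\{\theta\le\log L_m\le\theta+1\}.$$

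Let $T$ be a Markov kernel that is self-adjoint and positive semidefinite on $L^2(\mathsf Q)$. Write $\mathbf Y_0,\mathbf Y_1,\dots$ for its chain, and $\mathbb P_{\mathbf y},\mathbb E_{\mathbf y}$ when $\mathbf Y_0=\mathbf y$. Where $L_m(\mathbf y)>0$, put $r=L_m(\mathbf Y_1)/L_m(\mathbf y)$.

**Lemma 5.** Let $N\ge1$ be an integer, $0<v\le1$ and $0\le\eta\le v/2$. For $m\in\mathcal M$, let $B_m\subseteq D_m\cap H_m(\theta)$ and $B_m\subseteq G_m\subseteq\{L_m>0\}$. Assume:

1. For $\mathbf y\in G_m$, we have $\mathbb E_{\mathbf y}r\le1+\eta$ and $\mathbb E_{\mathbf y}(\sqrt r-1)^2\ge v$.
2. From any $\mathbf y\in B_m$, the chain leaves $G_m$ within $2N$ steps with probability at most $e^{-N}$.

Then $q=\sum_{m\in\mathcal M}\mathsf Q(B_m)$ satisfies

$$q\le6e^{-vN/4}\qquad\text{or}\qquad q^2\le\frac{8e}{vN}\,e^{2N\eta-\theta}M\delta.\tag{3}$$

*Proof.* Let $A=\bigcup_m B_m$, a disjoint union. Let $T_mf=1_{G_m}T(1_{G_m}f)$. This is the kernel of the chain killed on leaving $G_m$, and it is self-adjoint. Put $\ell=e^{-\theta}L_m$, so that $1\le\ell\le e$ on $B_m$.

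*Step 1: the walk returns to $A$.* The function $f=1_A-q$ has mean zero, so
$$\langle1_A,T^j1_A\rangle=q^2+\langle f,T^jf\rangle\ge q^2.$$
By assumption 2, for $N\le j<2N$,

$$q^2\le qe^{-N}+\sum_m\langle1_{B_m},T_m^j1_{B_m}\rangle+\sum_m\langle1_{A\setminus B_m},T_m^j1_{B_m}\rangle.\tag{4}$$

*Step 2: it rarely returns to the same region.* We have $\sqrt r=1+\frac12(r-1)-\frac12(\sqrt r-1)^2$. Assumption 1 therefore gives $T_m\sqrt\ell\le e^{-v/4}\sqrt\ell$. Since $1_{B_m}\le\sqrt\ell$, we get $T_m^j1_{B_m}\le2e^{-vN/4}$ on $B_m$ for $j\ge N$.

The first two terms on the right of (4) thus total at most $3qe^{-vN/4}$. If the first alternative in (3) fails, this is at most $q^2/2$. Summing (4) over $j$ then gives

$$\frac{Nq^2}2\le\sum_m\Big\langle1_{A\setminus B_m},\sum_{j=0}^{2N-1}T_m^j1_{B_m}\Big\rangle.\tag{5}$$

*Step 3: the likelihood bounds the number of visits.* Let $F=\ell/(1+\ell)$. We use the identity

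$$\frac{\ell r}{1+\ell r}=\frac{\ell}{1+\ell}+\frac{\ell\,(r-1)}{(1+\ell)^2}-\frac{\ell^2(r-1)^2}{(1+\ell)^2(1+\ell r)}.$$

On $B_m$ we have $\ell/(1+\ell)\ge\frac12$ and $1+\ell r\le e(1+\sqrt r)^2$. There the last fraction is at least $(\sqrt r-1)^2/(4e)$. Hence, everywhere,

$$T_mF\le(1+\eta)F-\frac v{4e}1_{B_m}.$$

Apply $(1+\eta)^{-j-1}T_m^j$ and sum over $0\le j<2N$. The terms containing $F$ telescope, which gives

$$\sum_{j=0}^{2N-1}T_m^j1_{B_m}\le\frac{4e}v(1+\eta)^{2N}F\le\frac{4e}v\,e^{2N\eta-\theta}L_m.$$

Insert this in (5). Since $A\setminus B_m\subseteq\bigcup_{m'\ne m}D_{m'}$, we have $\sum_m\langle1_{A\setminus B_m},L_m\rangle\le M\delta$. The second alternative in (3) follows. ∎

## 4. From one slab to a bound on the code size

Call $(\mathcal M,\mathsf Q,T)$ *regular*, with constants $\kappa,v\in(0,1]$ and $K_0\ge1$, if each $m\in\mathcal M$ has a function $S_m$ from outputs to $[0,\infty]$ with the following properties.

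**(A)** For all $\theta$, all $\sigma\ge0$ and all $0\le\lambda\le\kappa$,
$$W_m\big(H_m(\theta)\cap\{S_m>\sigma\}\big)\le K_0n^{-1/2}e^{K_0n\lambda^2-\lambda\sigma}.$$

**(B)** If $S_m(\mathbf y)\le\kappa n$, then $L_m(\mathbf y)>0$ and
$$\mathbb E_{\mathbf y}r\le1+K_0S_m(\mathbf y)/n,\qquad\mathbb E_{\mathbf y}(\sqrt r-1)^2\ge v.$$

**(C)** If $S_m(\mathbf y)\le\kappa n$ and $1\le N\le\kappa n$, then
$$\mathbb P_{\mathbf y}\Big(\max_{j\le2N}S_m(\mathbf Y_j)>S_m(\mathbf y)+K_0N\Big)\le e^{-N}.$$

**Lemma 6.** There are $c_0,K_1,n_0$, depending only on $\kappa,v,K_0$, with the following property. Suppose the triple is regular, $n\ge n_0$, $h,t\ge0$, $h+t\le c_0n$, and

$$\frac1M\sum_{m\in\mathcal M}W_m\big(D_m\cap H_m(\theta)\big)\ge\frac{e^{-h}}{\sqrt n}.\tag{6}$$

Then
$$\log M\le\theta+\tfrac12\log n-t+K_1\big(1+h+t^2/n\big).$$

*Proof.* For a constant $\Lambda\ge4/v$, set

$$N=\lceil\Lambda(\sqrt n+h+t)\rceil,\qquad\sigma=K_0N+\frac nN\big(h+\log 2K_0\big),\qquad\eta=\frac{K_0(\sigma+K_0N)}n.$$

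For large $n$ we have $(\sigma+K_0N)/n\le2K_0N/n+1/\Lambda$. Choose $\Lambda$ large and then $c_0$ small, so that this is at most $\min\{\kappa,v/(2K_0)\}$.

By (B) and (C), Lemma 5 applies to

$$B_m=D_m\cap H_m(\theta)\cap\{S_m\le\sigma\},\qquad G_m=\{S_m\le\sigma+K_0N\}.$$

By (A) with $\lambda=N/n$, the restriction $S_m\le\sigma$ removes $W_m$-mass at most $e^{-h}/(2\sqrt n)$. Since $L_m\le e^{\theta+1}$ on $B_m$, (6) gives

$$Me^{-\theta}\le2e^{h+1}\sqrt n\,q.\tag{7}$$

The first alternative in (3) gives $q\le6\delta$. The second, combined with (7) and $N\ge\sqrt n$, gives $q\le(16e^2/v)\,e^{2N\eta+h}\delta$. Moreover,
$$N\eta=O(1+h+N^2/n)=O(1+h+t^2/n).$$
In both cases $\log q\le-t+O(1+h+t^2/n)$. Substituting in (7) completes the proof. ∎

## 5. Constructing the walks

For both channels we take $S_m=|a|+|b|$, where under $W_m$ each of $a,b$ is a sum of independent centered terms, one per coordinate.

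Property (A) then reduces to a standard tilting estimate. If $S_m>\sigma$, one of the four sums $Z=\pm a\pm b$ exceeds $\sigma$. Let $\widetilde W$ be the product measure proportional to $e^{\lambda Z}W_m$. Then

$$W_m\big(H_m(\theta)\cap\{Z>\sigma\}\big)\le e^{-\lambda\sigma}\,\mathbb E_{W_m}[e^{\lambda Z}]\;\widetilde W(H_m(\theta)).$$

So it suffices to check the following, uniformly in $\lambda\le\kappa$.

**(A′)** We have $\log\mathbb E_{W_m}e^{\lambda Z}=O(n\lambda^2)$. Under $\widetilde W$, the independent summands of $\log L_m$ have bounded third absolute moments and total variance at least a constant times $n$.

Indeed, the Berry–Esseen theorem then gives $\widetilde W(H_m(\theta))=O(n^{-1/2})$.

### 5.1 DMCs with $\bar C<C$

Let $\Delta(P)$ be the $\ell_1$ distance from $P$ to $\Pi$.

**Lemma 7.** There is $\rho>0$ with the following property. Suppose $\|Q-Q^*\|_1\le\rho$, and every codeword in $\mathcal M$ has a type $P$ with $\Delta(P)\le\rho$. Then $(\mathcal M,Q^n,T)$ is regular for a suitable $T$, with constants depending only on $W$.

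*Proof.* Let $T$ choose a coordinate $i$ uniformly and resample $y_i$ from $Q$ conditioned on the class $[y_i]$. This operator is an average of conditional expectations, so it is self-adjoint and positive semidefinite. The walk preserves the set $\{L_m>0\}$.

Put $w(x,y)=W(y|x)/Q(y)$. For $W(y|x)>0$ and $Y'\sim Q(\cdot\mid[y])$, define

$$s(x,y)=\mathbb E\frac{w(x,Y')}{w(x,y)}-1,\qquad g(x,y)=\mathbb E\bigg(\sqrt{\frac{w(x,Y')}{w(x,y)}}-1\bigg)^2.$$

Let $\bar g(x)=\sum_yW(y|x)g(x,y)$. The support of $W(\cdot|x)$ is a union of classes, so $\sum_yW(y|x)s(x,y)=0$.

The hypothesis $\bar C<C$ enters through the following fact.

> (∗) If $P\in\Pi$ and $Q=Q^*$, then for some $x$ with $P(x)>0$, the function $w(x,\cdot)$ is nonconstant on some class.

If (∗) failed, we would have $w(x,y)=\bar W([y]\,|\,x)/Q^*([y])$ whenever $P(x)>0$. Then $I(P,\bar W)=C$, a contradiction.

By (∗), both
$$\sum_xP(x)\bar g(x)\qquad\text{and}\qquad\sum_xP(x)\operatorname{Var}_{W(\cdot|x)}\log w(x,Y)$$
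are positive when $P\in\Pi$ and $Q=Q^*$. By compactness, we can choose $\rho,v>0$ so that both are at least $2v$, and $Q\ge Q^*/2$, throughout the stated range. Then $s$, $g$ and $\log w$ are uniformly bounded on the support of $W$.

For the codeword $(x_1,\dots,x_n)$, set

$$a=\sum_is(x_i,y_i),\qquad b=\sum_i\big(g(x_i,y_i)-\bar g(x_i)\big),$$

and put $S_m=\infty$ where $L_m=0$.

We have $\mathbb E_{\mathbf y}r=1+a/n$ and $\mathbb E_{\mathbf y}(\sqrt r-1)^2\ge2v-|b|/n$. This gives (B) with $\kappa\le v$.

Each step changes $S_m$ by a bounded amount, which gives (C).

For (A′), Hoeffding's lemma bounds the moment generating function. Tilting changes each single-letter probability by a bounded factor, and hence changes each variance by a bounded factor. ∎

### 5.2 The Gaussian channel

**Lemma 8.** Suppose $|\mathbf x_m|^2=n\Gamma$ for all $m\in\mathcal M$, and let $\mathsf Q=\mathcal N(0,(1+\Gamma)I)$. For large $n$, the triple $(\mathcal M,\mathsf Q,T)$ is regular for a suitable $T$, with constants depending only on $\Gamma$.

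*Proof.* Let $\omega=1-1/n$ and $\tau^2=(1-\omega^2)(1+\Gamma)$. Use the Ornstein–Uhlenbeck step $\mathbf Y_1=\omega\mathbf y+\tau\boldsymbol\xi$, with $\boldsymbol\xi$ standard normal. It is self-adjoint. It is positive semidefinite because it is the square of the step with parameter $\sqrt\omega$.

For a codeword $\mathbf x$, put $\mathbf z=\mathbf y-\mathbf x$, $a=\mathbf x\cdot\mathbf z$ and $b=|\mathbf z|^2-n$. With $\mathbf x^*=(1+1/\Gamma)\mathbf x$,

$$\log L_m(\mathbf y)=nC+\frac{2a-\Gamma b}{2(1+\Gamma)}=\text{const}-\frac{\Gamma}{2(1+\Gamma)}|\mathbf y-\mathbf x^*|^2.\tag{8}$$

*Property (A′).* Rotate so that $\mathbf x=\sqrt\Gamma(1,\dots,1)$. For $\lambda\le\frac14$, the centered variables $\pm\sqrt\Gamma z_i\pm(z_i^2-1)$ have log moment generating function $O(\lambda^2)$. Under the tilt, the $z_i$ are i.i.d. normal with bounded mean and variance in $[\frac23,2]$. The summands in (8) are quadratics in $z_i$ with a fixed nonzero leading coefficient. This gives (A′).

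*Property (B).* By reversibility, $\mathbb E_{\mathbf y}r$ is the ratio at $\mathbf y$ of the densities of $W_mT$ and $W_m$. Here $W_mT=\mathcal N(\omega\mathbf x,\chi I)$ with $\chi=1+(1-\omega^2)\Gamma$. Using $\log\chi\ge1-1/\chi$,

$$\log\mathbb E_{\mathbf y}r=-\frac n2\log\chi+\frac{(n+b)(\chi-1)}{2\chi}-\frac{2a+\Gamma}{2n\chi}\le\frac{\Gamma|b|+|a|}n.$$

This gives the first inequality in (B).

For small $\kappa$, the condition $S_m\le\kappa n$ implies $|\mathbf y|,|\mathbf z|=O(\sqrt n)$ and
$$|\mathbf y-\mathbf x^*|^2=n+b+(n-2a)/\Gamma\ge n.$$
By (8), $\log r$ is a constant plus a fixed nonzero multiple of

$$2\tau(\omega\mathbf y-\mathbf x^*)\cdot\boldsymbol\xi+\tau^2(|\boldsymbol\xi|^2-n).$$

The first term is normal with variance bounded below. The second is centered with variance $O(1/n)$. So $|\log r|$ exceeds a fixed positive constant with probability at least $\frac12$. This gives the second inequality in (B).

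*Property (C).* For $j\le2N$,
$$\mathbf d:=\mathbf Y_j-\mathbf y=-(1-\omega^j)\mathbf y+\tau_j\boldsymbol\xi_j,$$
where $\boldsymbol\xi_j$ is standard normal and both $1-\omega^j$ and $\tau_j^2$ are $O(N/n)$. The change in $S_m$ is at most
$$|\mathbf x\cdot\mathbf d|+2|\mathbf z\cdot\mathbf d|+|\mathbf d|^2.$$
The two inner products are normal with mean and variance $O(N)$. Also $|\mathbf d|^2\le O(N)(1+|\boldsymbol\xi_j|^2/n)$. For large $K_0$, the normal and chi-square tail bounds show that the change exceeds $K_0N$ with probability at most $\frac12e^{-2N}$. A union bound over $1\le j\le2N$ gives (C). ∎

## 6. Proofs of Theorem 1 and Corollary 2

### 6.1 The converse for DMCs

We find a slab to which Lemma 6 applies. To avoid losing a multiple of $\log n$, we use a net of output distributions, as in [13].

Put $d_x=C-D(W(\cdot|x)\|Q^*)\ge0$. Then

$$C-I(P,W)=D(PW\|Q^*)+\sum_xP(x)d_x.$$

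So $\Pi$ is the polytope in the simplex defined by $PW=Q^*$ and $\sum_xP(x)d_x=0$. By Hoffman's bound [22], the distance to a polytope is at most a constant times the violation of its defining linear constraints. With Pinsker's inequality, this gives a constant $c_1>0$ such that

$$I(P,W)\le C-c_1\Delta(P)^2.\tag{9}$$

*Far messages.* Call a message *far* if its type has $\Delta(P)>\rho$, and *near* otherwise. Put $\zeta=c_1\rho^2/4$, and take $c\le\min\{\zeta,c_0/2\}$. We may assume $\log M\ge n(C-2\zeta)$, since otherwise the converse already holds.

The function $V(P)$ is bounded on the simplex [11, Lemma 62]. For a far message of type $P$, Chebyshev's inequality therefore gives

$$W_m(D_m)\le O(1/n)+e^{n(C-3\zeta)}(PW)^n(D_m).\tag{10}$$

The regions are disjoint and there are polynomially many types. So far messages contribute $O(1/n)$ to the success probability, and

$$\frac1M\sum_{m\text{ near}}W_m(D_m)\ge1-\epsilon-O(1/n).\tag{11}$$

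*Near messages.* Put a near message of type $P$ in the cell $\mathcal M_k$, where
$$k=\lfloor\sqrt n\,(PW-Q^*)\rfloor\in\mathbb Z^{\mathcal Y}.$$
Its $\ell_1$ norm satisfies $|k|\le\sqrt n\,\Delta(P)+|\mathcal Y|$. For each nonempty cell, pick a type $P_k$ that occurs in it and set $Q_k=P_kW$. Define $L_m$ on this cell using the reference measure $Q_k^n$. Lemma 7 applies to every cell, with the same constants.

Let $m\in\mathcal M_k$ have type $P$. Write $\Delta=\Delta(P)$, and let $P^*\in\Pi$ be nearest to $P$. Under $W_m$, by (9), the mean of $\log L_m$ is

$$nI(P,W)+nD(PW\|Q_k)\le nC-c_1n\Delta^2+O(1).$$

Its variance is $n\big(V(P^*)+O(\Delta+n^{-1/2})\big)$, and is at least $vn$. By the Berry–Esseen theorem, its $(\epsilon+2/\sqrt n)$-quantile is at most

$$nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)-c_1n\Delta^2+O(1+\sqrt n\,\Delta).$$

The quadratic term in $\sqrt n\Delta$ absorbs both the linear term and $|k|$, up to a constant. So there is a number $\gamma=nC+\sqrt{nV_\epsilon}\Phi^{-1}(\epsilon)+O(1)$, the same for all cells, such that

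$$W_m(\log L_m\le\gamma-|k|)\ge\epsilon+2/\sqrt n.$$

Together with (11), this gives, for large $n$,

$$\frac1M\sum_k\sum_{m\in\mathcal M_k}W_m\big(D_m\cap\{\log L_m\le\gamma-|k|\}\big)\ge\frac1{\sqrt n}.\tag{12}$$

*Choosing the slab.* Cover the events in (12) by the slabs at levels $\theta=\gamma-|k|-l$, for $l=1,2,\dots$. The series $\sum_{k,l}(|k|+l)^{-|\mathcal Y|-2}$ converges. Hence some pair $(k,l)$ satisfies (6) with $\mathcal M=\mathcal M_k$ and

$$h=(|\mathcal Y|+2)\log(|k|+l)+O(1).$$

Since $\log L_m\ge-O(n)$ almost surely under $W_m$, we have $|k|+l=O(n)$ and $h=O(\log n)$. Lemma 6 now gives

$$\log M\le\gamma+\tfrac12\log n-t+K_1(1+t^2/n)+\big(K_1h-|k|-l\big).$$

The last bracket is bounded above by a constant. This proves the converse.

### 6.2 The converse for the Gaussian channel

Append one coordinate, ignored by the decoder, so that every codeword has full power. This changes $\Psi_n(\epsilon)$ by $O(1)$, and Lemma 8 applies to the set of all messages.

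By (8), $\log L_m$ is distributed under $W_m$ as an i.i.d. sum with mean $nC$ and variance $nV_\epsilon$. It is negative with probability $O(1/n)$. The Berry–Esseen theorem thus gives (12) with the single cell $k=0$ and the added restriction $\log L_m\ge0$. The last step of Section 6.1 then applies unchanged.

### 6.3 Achievability

This is the standard hashing argument; compare [6].

First, $\bar C<C$ implies positive reverse dispersion. Otherwise, for some $P\in\Pi$, the ratio $W(y|x)/Q^*(y)$ would equal $1/P\{x':W(y|x')>0\}$ whenever $P(x)W(y|x)>0$. This depends only on $[y]$, contradicting (∗).

So (1) holds. Its lower bound is uniform for $\epsilon$ in compact subsets of $(0,1)$. Indeed, the proofs in [12, 14] bound the error of a random code of size $M_0$ by
$$\Pr[\imath\le\log M_0-\tfrac12\log n]+O(n^{-1/2}),$$
where $\imath$ is the information density, and then apply the Berry–Esseen theorem.

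Take an ordinary code with error $\epsilon_0\le\epsilon-n^{-1/2}$ and size $M_0\ge e^{\Psi_n(\epsilon)-O(1)}$. Keep a uniformly random set of $M=\lfloor\delta M_0/4\rfloor$ messages, with their original regions. Then

$$\mathbb EP_{\rm u}\le\frac{M-1}{M_0-1}\le\frac\delta4,\qquad\mathbb EP_{\rm t}=\epsilon_0,\qquad\operatorname{Var}P_{\rm t}\le\frac1M.\tag{13}$$

For $c<C$, the size $M$ is exponentially large. By the Markov and Chebyshev inequalities, some choice has $P_{\rm u}\le\delta$ and $P_{\rm t}\le\epsilon$. This completes the proof of Theorem 1. ∎

### 6.4 Proof of Corollary 2

By (13) and Markov's inequality, any ordinary code has a subcode of size $\lfloor\delta M_0/4\rfloor$ with $P_{\rm u}\le\delta$ and $P_{\rm t}\le2\epsilon_0$. With Shannon's coding theorem, this gives $E(R)\ge C-R$ for every DMC and for the Gaussian channel. It also gives the lower bound in (b), since the case $t=0$ is the moderate-deviations theorem of [19].

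*Upper bound in (a).* Take $c,K$ from Theorem 1 with $\epsilon=\frac12$. Put $d=C-R$ and $e_0=d+4Kd^2$, with $d$ so small that $e_0<\min\{2d,c\}$. If $E(R)>e_0$, then Theorem 1 with $t=e_0n$ gives $R\le C-e_0+Ke_0^2<R$. This is a contradiction.

*Upper bound in (b).* We may assume $\log M\ge nC-o(n)$. At least half the messages have $W_m(D_m)\ge1-2e^{-u}$. For the Gaussian channel, reduce to full power as above and let $\mathcal M$ consist of these messages.

For a DMC, let $\mathcal M$ consist of those among them with the most common type $P_n$, and use $Q=P_nW$. The estimate (10), applied with arbitrarily small $\rho$, shows that $\Delta(P_n)\to0$.

In both cases the triple is regular and $|\mathcal M|/M\ge n^{-O(1)}$. Also, $\log L_m$ has mean at most $nC$ and variance $nV_n$ with $V_n\ge V_{\min}-o(1)$. By Cramér's moderate-deviations theorem, a downward deviation of size $z$, with $\sqrt n\ll z\ll n$, has probability $\exp\{-(1+o(1))z^2/(2nV_n)\}$. So for fixed $\xi\in(0,1)$ and large $n$,

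$$W_m\Big(\log L_m\le nC-(1-\xi)\sqrt{2nV_{\min}u}\Big)\ge4e^{-u}.$$

The event $\log L_m<0$ has exponentially small probability. Hence one of the $O(n)$ slabs below this threshold satisfies (6) with $h=u+O(\log n)$. Lemma 6 gives

$$\log M\le nC-(1-\xi)\sqrt{2nV_{\min}u}-t+O(u+\log n+t^2/n).$$

The remainder is $o(\sqrt{nu}+t)$. Let $\xi\downarrow0$. ∎

## 7. Channels with zero entries

Call an input word *compatible* with an output word if it produces that output with positive probability.

### 7.1 Proof of Proposition 3

The lower bound was proved in Section 6.4. For the upper bound we split the block, as in the straight-line bound of [21].

Fix $\varphi$ with $(C-R)/(C-C_{0\rm u})<\varphi<1$. Write $\mathbf Y=(\mathbf Y',\mathbf Y'')$, where $\mathbf Y''$ consists of the last $k=\lceil\varphi n\rceil$ letters. Let $\mathsf m$ be the uniform message, and $\nu$ its posterior given $\mathbf Y'$. Let $\mathcal L$ be the set of messages whose last $k$ letters are compatible with $\mathbf Y''$.

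Forney's lower bound on $C_{0\rm u}$, applied to $W^k$ [16, Sec. II], says that for every input law,
$$-\mathbb E\log(\text{input mass compatible with the output})\le kC_{0\rm u}.$$
Applied conditionally on $\mathbf Y'$, it gives $-\mathbb E\log\nu(\mathcal L)\le kC_{0\rm u}$. On the other hand,
$$-\mathbb E\log\nu(\mathsf m)=H(\mathsf m|\mathbf Y')\ge\log M-(n-k)C.$$

So $Z=\log(\nu(\mathcal L)/\nu(\mathsf m))$ has mean at least a positive constant times $n$. Also $\Pr[Z>\log M+z]\le e^{-z}$, and $\log M=O(n)$ because $P_{\rm t}\to0$. It follows that $\Pr[Z\ge\log2]\ge p_0$ for a constant $p_0>0$.

On the event $Z\ge\log 2$, we have $\sum_{m'\ne\mathsf m}W_{m'}(\mathbf Y)\ge w_{\min}^kW_{\mathsf m}(\mathbf Y)$. Therefore

$$P_{\rm u}=\frac1M\sum_m\sum_{\mathbf y\in D_m}\sum_{m'\ne m}W_{m'}(\mathbf y)\ge(p_0-P_{\rm t})\,w_{\min}^k.$$

Thus $E(R)\le\varphi\log(1/w_{\min})$. Let $\varphi$ decrease to its lower limit. ∎

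### 7.2 Proof of Theorem 4

We use superposition coding. It was applied to mismatched decoding in [17, 18], and to lower bounds on $C_{0\rm u}$ in [17].

**Lemma 9.** Let $\mathcal X=\mathcal Y=\mathbb Z_3$, with $W(y|x)>0$ exactly when $y\in\{x,x+1\}$. Let $P$ have full support, and put $J_{xy}=P(x)W(y|x)$ and

$$\alpha=\frac{J_{01}J_{12}J_{20}}{J_{00}J_{11}J_{22}},\qquad\beta=\frac{J_{12}J_{20}}{J_{00}J_{22}}.$$

If $\beta<1<\alpha$, then $C_{0\rm u}\ge I(P,W)$.

*Proof.* Let $(X,Y)\sim J$ and $U=1\{X=2\}$. For a word $\mathbf x$, let $\mathbf u$ be its letterwise image under this map. Define

$$\imath(\mathbf x,\mathbf y)=\sum_i\log\frac{W(y_i|x_i)}{P_Y(y_i)},\qquad\jmath(\mathbf u,\mathbf y)=\sum_i\log\frac{P_{Y|U}(y_i|u_i)}{P_Y(y_i)}.$$

Suppose $\mathbf x$ and $\mathbf x'$ have the same type and are both compatible with $\mathbf y$. Subtract the joint count matrix of $(\mathbf x,\mathbf y)$ from that of $(\mathbf x',\mathbf y)$. The difference has zero row and column sums and is supported on the six allowed pairs. So for some integer $k$, it equals $k$ at every pair $(x,x+1)$ and $-k$ at every pair $(x,x)$. Consequently,

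$$\imath(\mathbf x',\mathbf y)-\imath(\mathbf x,\mathbf y)=k\log\alpha,\qquad\jmath(\mathbf u',\mathbf y)-\jmath(\mathbf u,\mathbf y)=k\log\beta.$$

The two logarithms have opposite signs, so

$$\imath(\mathbf x',\mathbf y)\ge\imath(\mathbf x,\mathbf y)\quad\text{or}\quad\jmath(\mathbf u',\mathbf y)>\jmath(\mathbf u,\mathbf y).\tag{14}$$

Choose types $P_n\to P$ and positive rates $R_1<I(U;Y)$ and $R_2<I(X;Y|U)$. Draw $\lceil e^{nR_1}\rceil$ cloud centers $\mathbf u$ independently and uniformly from the type class induced by $P_n$. For each center, draw $\lceil e^{nR_2}\rceil$ codewords independently and uniformly among the words of type $P_n$ with image $\mathbf u$.

The decoder erases unless exactly one message is compatible with the output. Thus $P_{\rm u}=0$. By (14), an erasure requires one of three events:

1. Another center has $\jmath$ at least that of the true center.
2. A codeword in another cloud has $\imath$ at least that of the true codeword.
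3. Another codeword in the true cloud has $\imath$ at least that of the true codeword.

With probability tending to one, the true values are $\jmath=nI(U;Y)+o(n)$ and $\imath=nI(X;Y)+o(n)$.

Condition on the true codeword and on $\mathbf y$. The competitors in the three events have laws at most $e^{o(n)}$ times $P_U^n$, $P^n$ and $P_{X|U}^n(\cdot|\mathbf u)$, respectively. Under these product laws we have, respectively, $\mathbb Ee^{\jmath}=1$, $\mathbb Ee^{\imath}=1$ and $\mathbb Ee^{\imath}=e^{\jmath(\mathbf u,\mathbf y)}$. Markov's inequality and the union bound then bound the three probabilities by

$$e^{n(R_1-I(U;Y))+o(n)},\qquad e^{n(R_1+R_2-I(X;Y))+o(n)},\qquad e^{n(R_2-I(X;Y|U))+o(n)}.$$

All three tend to zero, and $R_1+R_2$ can be arbitrarily close to $I(X;Y)$. ∎

Now let $W$ be the channel of Theorem 4. Put

$$(q_0,q_1,q_2)=\big(2^{18/5}/27,\ \ 27\cdot2^{-28/5},\ \ 2^{-4/5}\big).$$

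Then $q_0q_1=\frac14$, $q_1q_2^3=\frac{27}{256}$ and $q_0q_2^2=\frac4{27}$. These identities say that $\sum_yW(y|x)\log(W(y|x)/q_y)=0$ for each $x$. So all three rows have the same divergence from $Q=q/(q_0+q_1+q_2)$.

The matrix $W$ is invertible, and

$$P=QW^{-1}\approx(0.5047,\ 0.3997,\ 0.0956)$$

is positive. By the Kuhn–Tucker conditions, $P$ achieves capacity. It is the only such law, since $Q^*$ is unique and $W$ is invertible.

For this law,
$$\alpha=\frac32>1,\qquad\beta=\frac{3P(1)}{4P(0)}\approx0.594<1.$$
Lemma 9 gives $C_{0\rm u}=C$. A factorization (2) would force $\alpha=1$, so there is none.

Finally, the linear equations for $\log q$ and for $P$ have solutions that depend continuously on $W$. All the strict inequalities above therefore persist for nearby channels with the same zero pattern. ∎

## 8. What remains open

We have not determined the quadratic term of $E(R)$ at capacity, nor $E(R)$ at a fixed rate. For DMCs with $C_{0\rm u}<\bar C=C$, Proposition 3 gives the slope only up to a constant factor, and I do not know whether it is always $-1$. Theorem 4 leaves open the correct characterization of the channels with $C_{0\rm u}=C$.
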